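\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand\N{\mathbb N}\newcommand\Z{\mathbb Z}\newcommand\Q{\mathbb Q}\newcommand\R{\mathbb R}
\newcommand\mH{\mathcal H}\newcommand\mF{\mathcal F}\newcommand\mC{\mathcal C}\newcommand\mS{\mathcal S}
\DeclareMathOperator\Homeo{Homeo}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Natural independent properties of homeomorphism groups]{Natural elementary properties of homeomorphism groups that are independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koberda and de la Nuez Gonz\'alez asked whether some natural first order statement about the homeomorphism group of a compact manifold is independent of ZFC. We give such statements in every positive dimension. One of them, in dimension at least three, says that for each homeomorphism the set of points with countably infinite orbit closure is countable or contains a Cantor set. This holds if and only if $\omega_1$ is inaccessible to reals, and the same is true if one considers only $C^\infty$ diffeomorphisms. Two variants are equivalent to the existence of nonconstructible reals over every real, and to the existence of sharps. We obtain the same three equivalences for algebraic statements about simple quotients of countable groups of homeomorphisms. For finitely generated groups, the statements about orbit closures are theorems of ZFC exactly in dimension one.
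\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact, connected manifold with $\dim M\geq 1$. Kim, Koberda and de la Nuez Gonz\'alez~\cite{KKN} proved that a single sentence in the language of groups, true in $\Homeo(M)$, determines $M$. Koberda and de la Nuez Gonz\'alez~\cite{KN} then showed that the first order theory of $\Homeo(M)$ can quantify over countable subgroups and over sequences of points.

Because this theory contains arithmetic, it contains sentences that ZFC does not decide, such as the translation of ``ZFC is consistent''. Those sentences say nothing about homeomorphisms. Section 1.4 of~\cite{KN} asks whether a \emph{natural} first order statement about $\Homeo(M)$ can be independent of ZFC. We answer this question affirmatively. A representative example is the following.
\begin{quote}
\emph{If a homeomorphism of $S^3$ has uncountably many points with countably infinite orbit closure, then it has a Cantor set of such points.}
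\end{quote}
This is an elementary property of $\Homeo(S^3)$. It is false in G\"odel's constructible universe $L$, and it is equiconsistent with an inaccessible cardinal.

\subsection{Main results}
We work in ZFC, and we fix a group
\[\Homeo_0(M)\leq\mH\leq\Homeo(M),\]
where $\Homeo_0(M)$ is the identity component. To a countable subgroup $G\leq\mH$ we attach a dynamical set and an algebraic set:
\begin{align*}
C(G)&=\{p\in M\mid \overline{G\cdot p}\text{ is countably infinite}\},\\
S(G)&=\{N\trianglelefteq G\mid G/N\text{ is simple and contains no copy of }\Q\}.
\end{align*}
Their ambient spaces are $M$ and $2^G$ respectively. We write $C(f)$ for $C(\langle f\rangle)$. For $1\leq k\leq\omega$, let $\mC_k$ be the family of sets $C(G)$ with $G$ generated by at most $k$ elements, and let $\mS$ be the family of all sets $S(G)$. Consider three properties of such a family $\mF$.
\begin{enumerate}[(P1)]
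\item Every member of $\mF$ that maps continuously onto $[0,1]$ contains a Cantor set.
\item Every uncountable member of $\mF$ contains a Cantor set.
\item Any two non-Borel members of $\mF$ correspond under a Borel bijection of their ambient spaces.
\end{enumerate}
We compare them with three standard hypotheses, in which $a$ ranges over all subsets of $\N$.
\begin{enumerate}[(H1)]
\item For every $a$, some real does not belong to $L[a]$.
\item For every $a$, the ordinal $\omega_1^{L[a]}$ is countable.
\item For every $a$, the sharp $a^\#$ exists.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $\mF$ be one of the following families:
\begin{enumerate}
\item $\mS$, with no restriction on $M$;
\item $\mC_k$ for $2\leq k\leq\omega$, with $\dim M\geq2$;
\item $\mC_1$, with $\dim M\geq 3$.
\end{enumerate}
Then for $i\in\{1,2,3\}$, the family $\mF$ has property \textup{(P$i$)} if and only if \textup{(H$i$)} holds. Each of these properties is expressed in $\mH$ by a sentence in the language of groups, uniformly in $\mH$ and in manifolds of bounded dimension.

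If $M$ is smooth, then the equivalences in the third case also hold for the family of sets $C(f)$ with $f$ a $C^\infty$ diffeomorphism in $\Homeo_0(M)$.
\end{thm}

The restriction on the dimension in the second case is necessary.

\begin{prop}\label{prop:one}
If $\dim M=1$ then $C(G)$ is Borel for every countable $G\leq\mH$. In particular, every $\mC_k$ satisfies \textup{(P1)}, \textup{(P2)} and \textup{(P3)}.
\end{prop}

Theorem~\ref{thm:main} rests on the fact that $C(G)$ and $S(G)$ can be essentially arbitrary coanalytic sets. Let $A\subseteq 2^\N$. We call a subset $C$ of a Polish space $X$ a \emph{replica} of $A$ if there are topological embeddings $e_j\colon 2^\N\to X$ for $j\in\Z$ such that:
\begin{itemize}
\item $e_j^{-1}(C)=A$ for all $j$;
\item $C\setminus\bigcup_j e_j(A)$ is countable;
\item $e_0(A)$ is open and closed in $C$.
\end{itemize}

\begin{thm}\label{thm:realize}
Let $A\subseteq2^\N$ be coanalytic.
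\begin{enumerate}
\item For $d\geq3$, there is a diffeomorphism $f$ of $\R^d$ such that $C(f)$ is a replica of $A$. It is a product of three time-one maps of compactly supported $C^\infty$ vector fields.
\item There is a two-generated group $G$ of homeomorphisms of the closed disk, fixing the boundary pointwise, such that $C(G)$ is a replica of $A$.
\item There is a countable left orderable group $G$ such that $S(G)$ is a replica of $A$.
\end{enumerate}
\end{thm}

\subsection{Consequences for independence}
The truth of these sentences can change while the natural numbers stay fixed.

\begin{cor}\label{cor:ind}
Let $\mF$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $V=L$ then \textup{(P1)}, \textup{(P2)} and \textup{(P3)} all fail.
\item If the continuum hypothesis fails then \textup{(P1)} holds. Hence \textup{(P1)} is independent of every consistent extension of ZFC by sentences of first order arithmetic.
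\item Property \textup{(P2)} is equiconsistent with an inaccessible cardinal, and \textup{(P3)} holds if there is a measurable cardinal.
\item It is relatively consistent with ZFC that some $C^\infty$ diffeomorphism $f$ of $S^3$ satisfies $\aleph_0<|C(f)|<2^{\aleph_0}$.
\end{enumerate}
\end{cor}

\subsection{Earlier work and scope}
The closest result is due to Hanson, Koberda, de la Nuez Gonz\'alez and Rosendal~\cite{HKNR}. They show that ZFC decides neither whether the theory of $\Homeo(M)$ determines a noncompact manifold $M$, nor whether the type of a homeomorphism determines its conjugacy class. Those are assertions about complete theories and types, whereas ours are single sentences of the theory.

Deducing independence from the realization of arbitrary sets of a projective class is a classical strategy, surveyed by Becker~\cite{Becker}, and all the set theory that we use is known. The new parts are Theorem~\ref{thm:realize} and Proposition~\ref{prop:one}. The second construction uses a device of Klee~\cite{Klee}, and the third uses the wreath powers of Hall~\cite{Hall}.

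We do not decide any of the classical problems that~\cite{KN} expresses in $\Homeo(M)$, such as the linearity of mapping class groups. We also leave open the status of $\mC_1$ on surfaces, and that of $\mS$ when $G$ is required to be finitely generated.

\subsection{Organization of the paper}
Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:orbits} proves the first two parts of Theorem~\ref{thm:realize} and Proposition~\ref{prop:one}. Section~\ref{sec:quotients} proves the third part. Section~\ref{sec:ind} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:ind}.

\section{Background}\label{sec:background}

\subsection{Results from descriptive set theory}
Let $\Sigma=\N^{<\N}$, whose elements we call \emph{nodes}. A node is a \emph{child} of $s$ if it extends $s$ by one entry, and two nodes are \emph{adjacent} if one is a child of the other. A \emph{tree} is a nonempty subset $T\subseteq\Sigma$ closed under initial segments, and $[T]$ is its set of infinite branches.

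\begin{lemma}\label{lem:trees}
For every coanalytic $A\subseteq2^\N$ there are trees $T_x$ for $x\in2^\N$ such that $\{x\mid s\in T_x\}$ is clopen for each $s$, and such that $[T_x]$ is empty for $x\in A$ and uncountable for $x\notin A$.
\end{lemma}
\begin{proof}
The normal form for coanalytic sets~\cite[Section 25]{Kechris} gives such trees $T'_x$, with ``nonempty'' in place of ``uncountable''. Let $T_x$ consist of the nodes $(n_i)$ for which $(\lfloor n_i/2\rfloor)\in T'_x$.
\end{proof}

A subset of a Polish space is \emph{thin} if it contains no Cantor set. Uncountable Borel sets are not thin, so thinness is preserved by Borel isomorphisms. All uncountable Polish spaces are Borel isomorphic.

\begin{thm}\label{thm:set}
The following hold for subsets of $2^\N$.
\begin{enumerate}
\item\label{MS} \textup{(Mansfield, Solovay; see~\cite[Chapter 25]{Jech})} A thin $\Pi^1_1(a)$ set is contained in $L[a]$.
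\item\label{GS} \textup{(G\"odel, Solovay; see~\cite[Chapter 25]{Jech})} Every thin coanalytic set is countable if and only if \textup{(H2)} holds.
\item\label{GKS} \textup{(Guaspari, Kechris, Sacks; see~\cite{Kechris75})} For each $a$ there is a thin $\Pi^1_1(a)$ set $Y$ such that every real of $L[a]$ is computable from $(y,a)$ for some $y\in Y$.
\item\label{St} \textup{(Martin~\cite{Martin}, Steel~\cite{Steel})} Under \textup{(H3)}, any two non-Borel coanalytic sets correspond under a Borel bijection of $2^\N$.
\item\label{Ha} \textup{(Harrington~\cite{Harrington}, together with~\cite{Kechris97})} If every coanalytic set is a Borel preimage of every non-Borel coanalytic set, then \textup{(H3)} holds.
\end{enumerate}
\end{thm}

\subsection{Results on the first order theory of $\mH$}
The \emph{extended support} of a homeomorphism is the interior of the closure of the set of points that it moves.

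\begin{thm}[\cite{KKN}, and Theorem 1.1 and Proposition 1.2 of~\cite{KN}]\label{thm:interp}
The following are interpretable in $\mH$ without parameters, uniformly in $\mH$ and in manifolds of bounded dimension:
\begin{enumerate}
\item the full structure of second order arithmetic;
\item the points and regular open sets of $M$, with membership, the action of $\mH$, and extended supports;
\item sequences of points and sequences of elements of $\mH$, with the maps that give their $n^{th}$ terms.
\end{enumerate}
\end{thm}

\section{Countable orbit closures}\label{sec:orbits}

Fix a coanalytic set $A$ and trees $T_x$ as in Lemma~\ref{lem:trees}. Let $d\geq3$, and write points of $\R^d$ as $(q,r)\in\R^{d-1}\times\R$. We write $\exp$ for the time-one map of a vector field.

The hyperplane $r=0$ will contain a fixed point for each node and each branch of $\Sigma$. For each $x$, one orbit will descend to this hyperplane while touring the fixed points indexed by $T_x$, so that its closure is countable exactly when $[T_x]$ is empty. The main task is to ensure that only countably many other orbits have countably infinite closure.

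\subsection{A flow on the hyperplane}
Choose nondegenerate closed intervals $J_s\subseteq[0,1/8]$ for $s\in\Sigma$, of length at most $2^{-|s|}$ and with left endpoints $c_s$, where $c_\varnothing=0$. We require the intervals of the children of $s$ to be pairwise disjoint, to lie in the interior of $J_s$, and to converge to $c_s$. A branch $u$ determines a point $c_u$, the intersection of the intervals of its initial segments. Distinct branches give distinct points.

For a tree $T$, the closure of $\{c_s\mid s\in T\}$ is
\[F_T=\{c_s\mid s\in T\}\cup\{c_u\mid u\in[T]\}.\]
Indeed, suppose $y$ lies in the closure of $\{c_t\mid t\in T\text{ extends }s\}$. The union of $c_s$ with the intervals of the children of $s$ is closed, and each of these intervals is open in it. So either $y=c_s$, or the supposition also holds for a child of $s$ in $T$, and we may repeat the argument.

View $[0,1/8]$ inside $\R\subseteq\R^2\subseteq\R^{d-1}$. For each ordered pair $e=(s,t)$ of adjacent nodes, take an open semicircle in $\R^2$ oriented from $c_s$ to $c_t$. We use the upper semicircle if $t$ is a child of $s$, and the lower one otherwise. Any two of the diameters are nested or have disjoint interiors, so the semicircles are pairwise disjoint. For each $\epsilon>0$, only finitely many of them have diameter greater than $\epsilon$. Their union is thus a closed one-dimensional submanifold of the open set $\{|q|<1/4\}\setminus F_\Sigma$.

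Extend its unit tangent field to this open set, and multiply by a positive smooth function that decays quickly enough at the frontier. Extending by zero, we get a smooth vector field $X$ on $\R^{d-1}$ that vanishes on $F_\Sigma$ and has each semicircle as an orbit. Let $g=\exp X$, choose a point $z_e$ on each semicircle, and put
\[O_T=\{g^j(z_{(s,t)})\mid j\in\Z,\ s,t\in T\text{ adjacent}\},\qquad K_0=F_\Sigma\cup O_\Sigma.\]
The set $O_T$ is countable. The set $F_T\cup O_T$ is compact, because the diameters of the semicircles tend to zero.

\subsection{The diffeomorphism}
Let $B=\{|q|<3\}$, and let $\mathbf e$ be the first basis vector of $\R^{d-1}$. Fix smooth functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\rho(q)$ is positive exactly on $B$, and equals $1$ for $|q|\leq2$;
\item $\xi(q)$ equals $1$ for $|q|\leq1/2$, and vanishes for $|q|\geq1$;
\item $\delta(q)$ is positive exactly on $B\setminus K_0$;
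\item $\tau(r)$ equals $1$ for $|r|\leq1/4$, and vanishes for $|r|\geq1/2$.
\end{itemize}
Identify $2^\N$ with a Cantor set $P\subseteq(0,1)$, which we also view in $\R/\Z$.

\medskip
{\bf The vertical speed.}
For $k\geq1$, choose pairwise disjoint nondegenerate closed intervals
\[W_k^0\subseteq(0,1/4),\qquad W_k^+\subseteq(1/2,1),\qquad W_k^-\subseteq(-1,-1/2),\]
converging monotonically to $0$, $1$ and $-1$ respectively. For each such interval $W$, fix a smooth function $\beta_W\colon\R\to[0,1]$ supported in $W$ and equal to $1$ on a nondegenerate subinterval $\widehat W$.

Let $v_0\geq0$ be a smooth function on $\R$ that is positive exactly on $(-1,0)\cup(0,1)$, and such that $\sum_W\|v_0\beta_W\|_{C^n}<\infty$ for all $n$. To obtain one, sum a locally finite family of bump functions with rapidly decreasing coefficients. For $r\in(0,1)$, let $t_0(r)=\int_r^{1/2}v_0^{-1}$.

A \emph{gate} is an interval of the form $t_0^{-1}([n,n+1])$, with $n\in\Z$, that meets no $W$. Taking $v_0$ small enough, we may fix pairwise disjoint gates $D_k^+$, $D_k$ and $D_k'$ such that $D_k^+$ lies between $W_k^+$ and $W_{k+1}^+$, and such that
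\[D_1,\ W_1^0,\ D_1',\ D_2,\ W_2^0,\ D_2',\ \ldots\]
occur in decreasing order in $(0,1/4)$.

For constants $\lambda_W\in[0,1)$ to be chosen, the function
\[v=v_0\Big(1-\sum_W\lambda_W\beta_W\Big)\]
is smooth and has the same zeros as $v_0$. The number $N_W=\int_W(v^{-1}-v_0^{-1})$ increases continuously from $0$ to $\infty$ with $\lambda_W$. We will always make $N_W$ an integer.

The function $t(r)=\int_r^{1/2}v^{-1}$ is a decreasing homeomorphism $(0,1)\to\R$, and it increases at unit speed along the flow of $-v\,\partial_r$. We call $t(r)\bmod1$ the \emph{phase} of $r$. On a gate, the phase equals $t_0(r)\bmod 1$, whichever integers $N_W$ are chosen.

\medskip
{\bf Touring the trees.}
Fix a sequence of nodes $w_1=\varnothing,w_2,\ldots$ in which consecutive terms are adjacent and every node occurs infinitely often. Let $s_k(x)$ be the longest initial segment of $w_k$ in $T_x$, and let
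\[P_k=\{x\in P\mid w_k,w_{k+1}\in T_x\}.\]
This set is clopen in $P$. If $x\in P_k$ then $s_k(x)=w_k$ and $s_{k+1}(x)=w_{k+1}$. If $x\notin P_k$ then $s_k(x)=s_{k+1}(x)$.

Choose smooth functions $\alpha_k(r)$ and $\alpha_k'(r)$, supported in $D_k$ and $D_k'$ respectively, that equal $1$ at the points of the gate with phase in $P_k$ and $0$ at those with phase in $P\setminus P_k$. For a positive integer $i_k$, write $z_k=z_{(w_k,w_{k+1})}$ and
\[u_k=g^{-i_k}(z_k)-c_{w_k},\qquad u_k'=c_{w_{k+1}}-g^{i_k}(z_k).\]
Both vectors tend to zero as $i_k\to\infty$. Take $i_k$ so large that the horizontal vector field
\[Y_k=\xi(q)\big(\alpha_k(r)u_k+\alpha_k'(r)u_k'\big)\]
has $C^k$ norm at most $2^{-k}$, and that $N_{W_k^0}$ can be chosen to give $t(D_k')=t(D_k)+2i_k$. We make this choice of $N_{W_k^0}$.

\medskip
{\bf Making the other orbits oscillate.}
Let $\chi\colon\R/\Z\to[0,1]$ be smooth, flat at $0$, and zero exactly on $P\cup\{0\}$. Let $\alpha_k^+(r)$ equal $\chi(t_0(r))$ on $D_k^+$ and $0$ elsewhere. Choose a decreasing sequence $\epsilon_k\in(0,1/3)$ tending to zero, such that
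\[Y_k^+=\epsilon_k\,\alpha_k^+(r)\,\xi(q)\,\mathbf e\]
has $C^k$ norm at most $2^{-k}$.

Let $\mu\geq0$ be a smooth function on $(-1,1)$ that is supported in the union of the intervals $\widehat{W_k^\pm}$. We require its maximum to be $1$ on $W_k^-$, and to be $\log(k/\epsilon_k)>1$ on $W_k^+$. Define a horizontal vector field $E$ by $E=\rho(q)q$ for $r>0$ and $E=\rho(q)\mathbf e$ for $r<0$.

On $W=W_k^\pm$ we have $v\mu'=(1-\lambda_W)v_0\mu'$. Choose $N_W$ so large that this function has $C^k$ norm at most $2^{-k}$ on $W$. Then
\[Y=\sum_k(Y_k+Y_k^+),\qquad Z=-\rho(q)v(r)\big(\partial_r+\mu'(r)E\big)-\delta(q)\tau(r)\,\partial_r\]
are smooth vector fields on $\R^d$ that vanish outside $B\times(-1,1)$. We set
\[f=\exp(Z)\circ\exp\big(\tau(r)X\big)\circ\exp(Y).\]
The first two maps to be applied preserve $r$.

\subsection{The orbits of $f$}
For $x\in P\cup\{0\}$, let $p_x=(0,t^{-1}(x-1))$. Put
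\[K=\{f^j(p_x)\mid j\in\Z,\ x\in P\cup\{0\}\}\cup(K_0\times\{0\})\cup\{(0,1)\}.\]

\begin{lemma}\label{lem:K}
The set $K$ is compact, zero-dimensional and $f$--invariant, and $C(f)\cap K$ is a replica of $A$.
\end{lemma}
\begin{proof}
On $K_0\times\{0\}$ the map $f$ agrees with $g$. So the points of $F_\Sigma\times\{0\}$ are fixed, and the countably many points of $O_\Sigma\times\{0\}$ lie in $C(f)$.

We have $Z=-v\,\partial_r$ on $\{0\}\times(0,1)$ and on $K_0\times(0,1/2]$. The fields $Y_k^+$ vanish at phases in $P\cup\{0\}$. Therefore the backward orbit of $p_x$ converges along the axis $q=0$ to the fixed point $(0,1)$, and the forward orbit follows the axis until it reaches $D_1$. The orbit of $p_0$ stays on the axis forever.

Let $x\in P$. We claim that the orbit of $p_x$ reaches $D_k$ with phase $x$ and with $q=c_{s_k(x)}$. Suppose this holds for $k$. If $x\notin P_k$, then $q$ does not change before the orbit reaches $D_{k+1}$. If $x\in P_k$, then $\exp(Y)$ moves $q=c_{w_k}$ to $g^{-i_k}(z_k)$. Each application of $f$ then applies $g$ to $q$ and adds $1$ to $t$, so the orbit reaches $D_k'$ with $q=g^{i_k}(z_k)$. There $\exp(Y)$ moves $q$ to $c_{w_{k+1}}$, where it stays until the orbit reaches $D_{k+1}$. This proves the claim.

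Along the orbit of $p_x$, the coordinate $q$ thus remains in the compact set $F_{T_x}\cup O_{T_x}$. It takes each value $c_s$ with $s\in T_x$ at arbitrarily late times, while $r$ tends to $0$. So the forward limit set of $p_x$ contains $F_{T_x}\times\{0\}$ and is contained in $(F_{T_x}\cup O_{T_x})\times\{0\}$. It is countable if and only if $[T_x]$ is countable. Hence $p_x\in C(f)$ if and only if $x\in A$.

Let $e_j(x)=f^j(p_x)$ for $x\in P$. The $t$--coordinate of $f^j(p_x)$ is $x+j-1$, and its $q$--coordinate lies in $K_0$. It follows that $K$ is compact and that each $e_j(P)$ is clopen in $K$. So the maps $e_j$ exhibit $C(f)\cap K$ as a replica of $A$. Finally, $K$ is a countable union of compact zero-dimensional sets, and so is zero-dimensional.
\end{proof}

\begin{lemma}\label{lem:others}
Every point of $(B\times(-1,1))\setminus K$ has uncountable orbit closure.
\end{lemma}
\begin{proof}
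Let $z$ be such a point. The vertical component of $Z$ is negative on $B\times(-1,1)$ away from $K_0\times\{0\}$. Replacing $z$ by $f(z)$ if necessary, we may assume that $z$ has $r\neq0$.

Join consecutive points of the orbit of $z$ by the three flow lines that define $f$, and call the resulting path the \emph{trajectory}. Along it, $\max\{|q|,1\}$ changes only while $r$ lies in some $W_k^\pm$. Over such an interval, the trajectory is a single flow line of $Z$, of the form
\[q=\exp(\mu(r)E)(q_k).\]
It enters and leaves with the same horizontal coordinate $q_k$.

Over a compact subinterval of $(-1,0)\cup(0,1)$, the coordinate $q$ therefore stays in a compact subset of $B$, and the vertical speed of $Z$ is bounded below. So $r\to-1$ in forward time if $z$ has $r<0$, and $r\to1$ in backward time if $z$ has $r>0$. All three fields tend to zero as $r\to\pm1$. Hence, in the relevant direction of time, the orbit and the trajectory have the same limit set.

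Suppose $z$ has $r<0$. For large $k$, the point $q_k$ does not depend on $k$, and over $W_k^-$ the trajectory runs along the nondegenerate segment from $q_k$ to $\exp(E)(q_k)$. So the limit set is uncountable.

Suppose $z$ has $r>0$, and assume for a contradiction that the backward limit set is countable. If $|q_k|\geq1$ for some $k$, then $Y$ has no further effect in backward time. The sequence $q_k$ is then eventually constant, and the trajectory runs along a fixed nondegenerate radial segment infinitely often, which is impossible. So $|q_k|<1$ for all large $k$. If the trajectory reached $|q|=2$ over infinitely many $W_k^+$, then every number in $[1,2]$ would be the value of $|q|$ at a limit point, which is again impossible.

The backward trajectory thus eventually stays in the region $|q|<2$, where $\rho=1$ and $E=q$. This has two consequences. First, the points of the backward orbit eventually have a constant phase $x$. Second, the choice of $\mu$ gives
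\[|q_k|\leq 2\epsilon_k/k\]
for large $k$. Between $W_k^+$ and $W_{k+1}^+$, the coordinate $q$ changes only at the gate $D_k^+$, and for large $k$ we get $q_k-q_{k+1}=\epsilon_k\chi(x)\mathbf e$. Hence
\[\epsilon_k\chi(x)\leq|q_k|+|q_{k+1}|\leq4\epsilon_k/k.\]
Letting $k\to\infty$ gives $\chi(x)=0$, so $x\in P\cup\{0\}$. Now $q_k$ is eventually constant and tends to zero, so it is eventually zero. The orbit of $z$ therefore contains a point $(0,r)$ with $r>1/2$ and with phase $x$. Such a point lies on the orbit of $p_x$, contrary to $z\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}(1)]
Points outside $B\times(-1,1)$ are fixed by $f$. So $C(f)\subseteq K$ by Lemma~\ref{lem:others}, and Lemma~\ref{lem:K} applies.
\end{proof}

\subsection{Dimension two}

\begin{proof}[Proof of Theorem~\ref{thm:realize}(2)]
Since $K$ is compact and zero-dimensional, we may identify it with a subset of $\R$. Write $\sigma$ for the homeomorphism of $K$ induced by $f$. Choose bounded continuous functions $a,b,c\colon\R\to\R$ such that for $y\in K$,
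\[a(y)=\sigma(y),\qquad b(y)=y-\sigma^{-1}(y),\qquad c(y)=-y.\]
Let $h_1$ be the homeomorphism of $\R^2$ obtained by applying, in order, the shears
\[(x,y)\mapsto(x,y+a(x)),\quad (x,y)\mapsto(x+b(y),y),\quad (x,y)\mapsto(x,y+c(x)).\]
Then $h_1(x,0)=(\sigma(x),0)$ for $x\in K$. Next, let
\[h_2(z)=z+\big(0,\tfrac12\min\{1,\operatorname{dist}(z,K\times\{0\})\}\big).\]
This is a homeomorphism, since it differs from the identity by a $1/2$--Lipschitz map, and it fixes $K\times\{0\}$ pointwise. Every other point escapes to infinity along a vertical line, in steps of length at most $1/2$. It does so under iteration of $h_2$ if it has $y\geq0$, and under iteration of $h_2^{-1}$ if it has $y<0$.

Identify $\R^2$ with $\mathbb C$, and consider the homeomorphism
\[\Phi(z)=e^{i\log(1+|z|)}\frac{z}{1+|z|}\]
onto the open unit disk. If $z\to\infty$ while $|z-z'|$ stays bounded, then $|\Phi(z)-\Phi(z')|\to0$. The maps $h_1^{\pm1}$ and $h_2^{\pm1}$ move points by a bounded distance, so their conjugates by $\Phi$ extend by the identity to the unit circle. Let $G$ be the group generated by these extensions.

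Along an escaping half-orbit of $h_2$, the argument of $\Phi(z)$ tends to infinity with increments tending to zero. Its image under $\Phi$ therefore accumulates on the whole circle. So $C(G)\subseteq\Phi(K\times\{0\})$. On that set, the orbits of $G$ are those of $\sigma$, and Lemma~\ref{lem:K} completes the proof.
\end{proof}

\subsection{Dimension one}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Passing to a subgroup of index two does not change $C(G)$, so we assume that $G$ preserves orientation. Fix a countable basis of $M$ consisting of proper connected open sets $J$, and let
\[R_J=\{p\in J\mid (G\cdot p)\cap J=\{p\}\}.\]
These sets are Borel. If $p\in C(G)$ then the countable compact set $\overline{G\cdot p}$ has an isolated point. That point lies in the orbit, so $p$ is isolated in its orbit. Thus the sets $R_J$ cover $C(G)$. It suffices to show that each $R_J$ is contained in $C(G)$ or disjoint from it.

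Let $p,q\in R_J$ be distinct, and let $I\subseteq J$ be the closed arc between them. Suppose that $\gamma\in G$ and that $\gamma I$ meets $I$. One of these two arcs contains an endpoint of the other. After possibly inverting $\gamma$ and exchanging $p$ with $q$, we have $\gamma p\in I$, and so $\gamma p=p$. Since $\gamma$ preserves orientation, the arcs $I$ and $\gamma I$ are now nested. Hence $\gamma q$ or $\gamma^{-1}q$ lies in $I$, and so $\gamma q=q$.

It follows that $p$ and $q$ have the same stabilizer, and that distinct translates of $I$ are disjoint. For each $\epsilon>0$, the bijection $\gamma p\mapsto\gamma q$ therefore moves only finitely many points by more than $\epsilon$. The two orbits have the same cardinality and the same accumulation points, so $p\in C(G)$ if and only if $q\in C(G)$.

Properties (P1) and (P2) follow because uncountable Borel sets contain Cantor sets, and (P3) holds vacuously.
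\end{proof}

\section{Simple quotients of countable groups}\label{sec:quotients}

We now prove the last part of Theorem~\ref{thm:realize}. We attach to each tree a simple group that contains $\Q$ exactly when the tree has a branch, and then build one group whose simple quotients are the groups attached to the trees $T_x$.

\subsection{A group attached to a tree}
For a tree $T$, let
\[B_T=\big\langle a_s\ (s\in T)\ \big|\ a_t^{|t|+1}=a_s\text{ whenever $t\in T$ is a child of $s$}\big\rangle.\]
This is the fundamental group of a tree of infinite cyclic groups. By Bass--Serre theory~\cite{Serre}, the vertex groups embed in $B_T$, and $B_T$ embeds in $B_\Sigma$.

\begin{lemma}\label{lem:B}
The group $B_\Sigma$ is left orderable. The group $B_T$ contains a copy of $\Q$ if and only if $[T]\neq\varnothing$.
\end{lemma}
\begin{proof}
The homomorphism $\pi\colon B_\Sigma\to\Q$ given by $a_s\mapsto1/(|s|+1)!$ is injective on each vertex group. Its kernel acts freely on the Bass--Serre tree and so is free. Hence $B_\Sigma$ is left orderable. The union of the vertex groups along a branch is a copy of $\Q$.

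Conversely, let $Q\leq B_T$ be a copy of $\Q$, written as an increasing union of cyclic groups $Q_n$. Each element of $Q$ has roots of all orders, so it has translation length zero on the Bass--Serre tree of $B_T$. The fixed sets of the $Q_n$ thus form a decreasing sequence of nonempty subtrees. Their intersection is empty, since vertex stabilizers are cyclic. The geodesics from a base vertex to these subtrees extend one another, and their union is a ray of which each $Q_n$ fixes a tail.

This ray projects to an infinite walk in $T$. Suppose the walk visits some node $s$ infinitely often. Then each $Q_n$ is conjugate into $\langle a_s\rangle$, so $\pi$ embeds $Q$ in the cyclic group $\pi\langle a_s\rangle$, which is impossible. So each node is visited finitely often. The walk then eventually stays among the extensions of one child of the root, then among the extensions of one child of that node, and so on. This gives a branch of $T$.
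\end{proof}

\subsection{Passing to simple groups}
Let $\Gamma$ be a countable left orderable group, and let $\Omega$ be the set of finitely supported functions $\Z\to\Gamma$. For $\gamma\in\Gamma$ and $i\in\Z$, define a permutation $\gamma_i$ of $\Omega$ as follows. If $\eta(j)=1$ for all $j>i$, then $\gamma_i$ multiplies $\eta(i)$ on the left by $\gamma$. Otherwise it fixes $\eta$.

For $\Lambda\leq\Gamma$, let $W(\Lambda)$ be generated by all $\gamma_i$ with $\gamma\in\Lambda$. Let $\Lambda^*=W(\Lambda)\rtimes\Z$, where the generator of $\Z$ acts by the shift $\gamma_i\mapsto\gamma_{i+1}$. We identify $\gamma$ with $\gamma_0$, so that $\Lambda\leq\Lambda^*\leq\Gamma^*$. Our convention for commutators is $[x,y]=xyx^{-1}y^{-1}$.

\begin{lemma}\label{lem:hall}
Let $\Lambda\leq\Gamma$ be nontrivial.
\begin{enumerate}
\item The group $\Gamma^*$ is left orderable. If $\Lambda^*$ contains a copy of $\Q$, then so does $\Lambda$.
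\item The normal closure in $\Lambda^*$ of any nontrivial element of $\Lambda$ contains $[\Lambda,\Lambda]$.
\item There is $y\in\Lambda^*$ such that $y\Lambda y^{-1}$ commutes with $\Lambda$ and intersects it trivially.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w\in W(\Lambda)$, write $(w\eta)(i)=c_i(w,\eta)\eta(i)$. We have
\[c_i(w'w,\eta)=c_i(w',w\eta)\,c_i(w,\eta).\]
By induction on word length, $c_i(w,\eta)$ lies in $\Lambda$ and depends only on $\eta|_{>i}$, and it is nontrivial for only finitely many pairs $(i,\eta|_{>i})$.

The \emph{height} of $w\neq1$ is the largest $i$ for which $c_i(w,\cdot)$ is nontrivial. The elements of height at most $i$, together with the identity, form a subgroup. On this subgroup, $c_i$ is a homomorphism to a direct sum of copies of $\Lambda$, and it is nontrivial exactly on the elements of height $i$.

Fix left orders on these direct sums, and declare an element of height $i$ positive if its image under $c_i$ is positive. Taking $\Lambda=\Gamma$, we get a left order on $W(\Gamma)$, so $\Gamma^*$ is left orderable.

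A copy of $\Q$ in $\Lambda^*$ maps trivially to $\Z$, so it lies in $W(\Lambda)$. Nonzero powers preserve height because $\Lambda$ is torsion-free, so all nontrivial elements of the copy have the same height $i$. Some coordinate of $c_i$ is then a nontrivial homomorphism $\Q\to\Lambda$. It is injective, since the proper quotients of $\Q$ are torsion groups. This proves (1).

Let $1\neq\gamma\in\Lambda$. The permutations $a_{-1}$ with $a\in\Lambda$ are supported in
\[U=\{\eta\mid\eta(j)=1\text{ for all }j\geq0\},\]
and $\gamma_0U$ is disjoint from $U$. Hence $[[a_{-1},\gamma_0],b_{-1}]=[a,b]_{-1}$ for all $a,b\in\Lambda$. Conjugating by the shift proves (2). The same disjointness of supports, shifted by one, proves (3) with $y=\gamma_1$.
\end{proof}

Let $\Gamma_0=B_\Sigma$ and $\Gamma_{n+1}=\Gamma_n^*$. The union $\Gamma_\infty$ is countable and left orderable, since left orderability is a local property. Likewise, let $\Lambda_0=B_T$ and $\Lambda_{n+1}=\Lambda_n^*\leq\Gamma_{n+1}$. Write $\Lambda_T$ for the union of these groups, and put
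\[S_T=[\Lambda_T,\Lambda_T]\leq\Gamma_\infty.\]
The group $S_T$ increases with $T$, and each of its elements lies in $S_F$ for some finite tree $F\subseteq T$.

\begin{lemma}\label{lem:simple}
The group $S_T$ is infinite and simple. It contains a copy of $\Q$ if and only if $[T]\neq\varnothing$.
\end{lemma}
\begin{proof}
Let $y_n$ be given by Lemma~\ref{lem:hall}(3) for $\Lambda_n$. The map $a\mapsto[a,y_0]$ embeds each abelian subgroup of $B_T$ in $S_T$. So $S_T$ is infinite, and it contains $\Q$ if $[T]\neq\varnothing$.

Conversely, suppose that $Q\leq S_T$ is a copy of $\Q$. We first check that if $w\in\Lambda_{n+1}$ and $1\neq w^m\in\Lambda_n$, then $w^m$ has an $m^{th}$ root in $\Lambda_n$, in a way that is compatible with multiplication. Let $V_n\leq W(\Lambda_n)$ be the subgroup of elements of height at most $0$. It contains $\Lambda_n$, and it contains every element of $\Lambda_{n+1}$ that has a nonzero power in $V_n$. The map $w\mapsto c_0(w,1)$, where $1\in\Omega$ is the constant function, is a retraction $V_n\to\Lambda_n$.

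For a subgroup $\Lambda$ of a torsion-free group, say that a cyclic subgroup is \emph{anchored in} $\Lambda$ if it intersects $\Lambda$ nontrivially. By the previous paragraph, each cyclic subgroup of $\Lambda_{n+1}$ anchored in $\Lambda_n$ lies in $V_n$. The retraction embeds it in $\Lambda_n$, and is the identity on its intersection with $\Lambda_n$.

Now choose $n$ with $Q\cap\Lambda_n\neq1$. Every nontrivial cyclic subgroup of $Q$ is anchored in $\Lambda_n$ and lies in some $\Lambda_m$ with $m\geq n$. Applying the retractions for $m-1,\ldots,n$ in turn embeds it in $\Lambda_n$. The resulting map does not depend on $m$, because each retraction is the identity on its target. So these maps combine into an embedding $Q\to\Lambda_n$. By Lemma~\ref{lem:hall}(1), the group $B_T$ contains a copy of $\Q$, and Lemma~\ref{lem:B} gives $[T]\neq\varnothing$.

For simplicity, let $1\neq\gamma\in S_T$. Lemma~\ref{lem:hall}(2), applied to $\Lambda_n$ for all large $n$, shows that the $\Lambda_T$--conjugates of $\gamma$ generate $S_T$. Given $a\in\Lambda_T$, choose $n$ with $a,\gamma\in\Lambda_n$. Then $[a,y_n]\in S_T$ conjugates $\gamma$ to $a\gamma a^{-1}$. So the $S_T$--conjugates of $\gamma$ already generate $S_T$.
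\end{proof}

\subsection{Assembling the quotients}

\begin{proof}[Proof of Theorem~\ref{thm:realize}(3)]
Take trees $T_x$ as in Lemma~\ref{lem:trees}, and write $S_x=S_{T_x}$. For each $\gamma\in\Gamma_\infty$, the set $\{x\mid\gamma\in S_x\}$ is open.

Let $G$ be the group of locally constant functions $\phi\colon2^\N\to\Gamma_\infty$ such that $\phi(x)\in S_x$ for all $x$. It is countable. It is left orderable, since evaluation on a countable dense set embeds it in $\Gamma_\infty^\N$. Evaluation at $x$ maps $G$ onto $S_x$, because each $\gamma\in S_x$ is the value of a function that equals $\gamma$ on a small clopen neighborhood of $x$ and equals $1$ elsewhere. Let $N_x$ be the kernel. The map $x\mapsto N_x$ is a continuous injection into $2^G$.

We claim that a normal subgroup $N$ contained in no $N_x$ is equal to $G$. Let $\psi\in G$ and $x\in2^\N$. By Lemma~\ref{lem:simple}, the group $S_x$ is perfect and $N$ maps onto it. So we can write
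\[\psi(x)=\prod_i[\nu_i(x),b_i]\]
with $\nu_i\in N$ and $b_i\in S_x$. Choose a clopen neighborhood $U_x$ of $x$ on which $\psi$ and the $\nu_i$ are constant, and such that $b_i\in S_{x'}$ for all $i$ and all $x'\in U_x$.

For a clopen set $U\subseteq U_x$, let $\beta_i\in G$ equal $b_i$ on $U$ and $1$ elsewhere. Then $\prod_i[\nu_i,\beta_i]\in N$ equals $\psi$ on $U$ and $1$ elsewhere. By compactness, $2^\N$ has a finite partition into such sets $U$. Hence $\psi\in N$, which proves the claim.

The maximal normal subgroups of $G$ are therefore exactly the $N_x$. By Lemma~\ref{lem:simple}, we have $S(G)=\{N_x\mid x\in A\}$. This is a replica of $A$, with every $e_j$ equal to $x\mapsto N_x$.
\end{proof}

\section{Independence of the sentences}\label{sec:ind}

\subsection{Expressing the properties}

\begin{lemma}\label{lem:express}
Let $\mF$ be $\mS$ or one of the $\mC_k$. Each property \textup{(P$i$)} of $\mF$ is expressed in $\mH$ by a sentence, uniformly in $\mH$ and in manifolds of bounded dimension.
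\end{lemma}
\begin{proof}
We use the sorts of Theorem~\ref{thm:interp}. A countable subgroup $G$ is the range of a sequence that is closed under products and inverses. Its multiplication table is a subset of $\N^3$ definable from that sequence. Generation by $k$ elements and membership in $S(G)$ are properties of this table in second order arithmetic. Borel subsets of $2^\N$, and Borel maps from them to $2^\N$ or to $[0,1]$, have the usual codes in second order arithmetic. A continuous map from a subset of a Polish space to $[0,1]$ extends to a Borel map on the whole space~\cite[Theorem 3.8]{Kechris}. This gives the three sentences for $\mS$.

A point $q$ lies in $\overline{G\cdot p}$ if and only if every regular open set containing $q$ contains $\gamma(p)$ for some term $\gamma$ of the sequence. We have $p\in C(G)$ if and only if an injective sequence of points enumerates $\overline{G\cdot p}$. So $C(G)$ is definable from the sequence enumerating $G$.

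There is a sequence $(b_n)$ in $\mH$ whose extended supports separate the points of $M$, and this is a definable condition on $(b_n)$. The map sending $p$ to the set of $n$ for which $p$ lies in the extended support of $b_n$ is a definable Borel injection $M\to2^\N$. Through it, we can quantify over Borel subsets of $M$, and over Borel maps from $M$ to $M$ or to $[0,1]$. Continuity on $C(G)$ is expressible with regular open sets, and countability is expressible with sequences of points. A set contains a Cantor set exactly when it contains an uncountable Borel set. Quantifying existentially over $(b_n)$ gives the three sentences for $\mC_k$.
\end{proof}

\subsection{The equivalences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:express}, it remains to prove the equivalences. We use two facts about $\mF$.

First, every member of $\mF$ is coanalytic. The map $p\mapsto\overline{G\cdot p}$ into the space of compact subsets of $M$ is Borel. In that space, the finite sets form a Borel set and the countable sets form a coanalytic set~\cite[Section 27]{Kechris}. So $C(G)$ is coanalytic. For $S(G)$, being a normal subgroup with simple quotient is a Borel condition, and the existence of a copy of $\Q$ in the quotient is an analytic condition.

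Second, $\mF$ contains a replica of every coanalytic set. For $\mC_k$, place the examples of Theorem~\ref{thm:realize} in a chart of $M$ and extend by the identity. The resulting homeomorphisms lie in $\Homeo_0(M)$ by the Alexander trick. In dimension at least three they are smooth if the chart is. For $\mS$, a countable left orderable group embeds in $\Homeo_+([0,1])$ by~\cite[Theorem 6.8]{Ghys}. The latter group embeds in $\Homeo_0(M)$ by acting on the radial coordinate of a ball.

Let $C$ be a replica of $A$. If $A$ is thin then so is $C$, because a Cantor set in $C$ has uncountable closed preimage under some $e_j$. If $A$ is uncountable, or non-Borel, then so is $C$. If $A$ maps continuously onto $[0,1]$ then so does $C$, because $e_0(A)$ is clopen in $C$.

\medskip
{\bf Property (P1).} Assume (H1). Let $C\in\mF$ be thin and uncountable, and let $\phi\colon C\to[0,1]$ be continuous. Extend $\phi$ to a Borel map, and identify the ambient space with $2^\N$ by a Borel isomorphism. Choose $a$ so that $C$ is $\Pi^1_1(a)$ and $\phi$ has a Borel code in $L[a]$. By Theorem~\ref{thm:set}(\ref{MS}) we have $C\subseteq L[a]$, and hence $\phi(C)\subseteq L[a]$. So $\phi$ is not onto.

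Conversely, suppose that every real lies in $L[a]$, and take $Y$ as in Theorem~\ref{thm:set}(\ref{GKS}). Let $A$ consist of the sequences $0^n1y$ such that $y\in Y$ and the $n^{th}$ oracle machine computes an element of $2^\N$ from $(y,a)$. This set is coanalytic and thin. Taking the output of the machine maps $A$ continuously onto $2^\N$, and hence onto $[0,1]$. A replica of $A$ violates (P1).

\medskip
{\bf Property (P2).} By the two facts above, $\mF$ has an uncountable thin member if and only if there is an uncountable thin coanalytic subset of $2^\N$. Now apply Theorem~\ref{thm:set}(\ref{GS}).

\medskip
{\bf Property (P3).} Hypothesis (H3) implies (P3) by Theorem~\ref{thm:set}(\ref{St}). Conversely, assume (P3). Let $A$ be a non-Borel coanalytic set, and let $A'$ be a complete coanalytic set. Take replicas $C\subseteq X$ and $C'\subseteq X'$ of these sets in $\mF$, with embeddings $e_j$ and $e_j'$. By (P3), there is a Borel bijection $\theta\colon X'\to X$ with $\theta(C')=C$.

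Define $\phi\colon X\to2^\N$ as follows. On $\bigcup_je_j(2^\N)$, apply $e_j^{-1}$ for the first suitable $j$ in a fixed enumeration of $\Z$. Send the countably many remaining points of $C$ to a fixed point of $A$, and send all other points to a fixed point outside $A$. Then $\phi$ is Borel and $\phi^{-1}(A)=C$. So $A'$ is the preimage of $A$ under $\phi\circ\theta\circ e_0'$. Since $A'$ is complete, every coanalytic set is a Borel preimage of $A$, and Theorem~\ref{thm:set}(\ref{Ha}) gives (H3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ind}]
We use standard facts from~\cite{Jech}. All three hypotheses fail in $L$. Each $L[a]$ has at most $\aleph_1$ reals, so (H1) holds when $2^{\aleph_0}>\aleph_1$. Passing to $L$ and forcing both preserve first order arithmetic, and the failure of the continuum hypothesis can be forced. This proves (1) and (2).

Hypothesis (H2) implies that $\omega_1$ is inaccessible in $L$, and it holds after the L\'evy collapse of an inaccessible cardinal to $\omega_1$. A measurable cardinal implies (H3). This proves (3).

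For (4), add $\aleph_2$ Cohen reals to $L$. In the extension we have $\omega_1^L=\omega_1$, so (H2) fails. By Theorem~\ref{thm:main}, some $C^\infty$ diffeomorphism $f$ of $S^3$ has $C(f)$ uncountable and thin. By Theorem~\ref{thm:set}(\ref{MS}), we get $|C(f)|=\aleph_1<2^{\aleph_0}$.
\end{proof}

\end{document}
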